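\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\id}{\mathrm{id}}

\subjclass[2020]{57K10, 57K18}
\keywords{Link TQFT; Ribbon concordances}

\begin{document}
\title{Multiplicative link TQFTs and ribbon concordances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang proved that a multiplicative TQFT of links in $S^3$ sends ribbon concordances to split injections, provided that it is associative or Khovanov-like. We give a shorter proof which needs neither condition. The main point is that a small circle travelling around a link can be brought to rest by translations in the group $S^3$, after which its trace is split from that of the link.
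\end{abstract}

\maketitle

\section{Introduction}

Let $K_1$ and $K_2$ be oriented knots in $S^3$, and write $I=[0,1]$. A concordance from $K_1$ to $K_2$ is a smooth oriented annulus $C\subset S^3\times I$ running from $K_1\times\{0\}$ to $K_2\times\{1\}$. For links one takes a disjoint union of such annuli. We call $C$ ribbon if its movie contains births and saddles but no deaths. Playing the movie backwards gives a concordance $\bar C$ from $K_2$ to $K_1$.

Gordon \cite{Gor} conjectured that ribbon concordance partially orders knots, and Agol \cite{Ago} confirmed this. On the side of link homology, Zemke \cite{Zem} showed that $\bar C\circ C$ induces the identity on knot Floer homology, so that the map induced by $C$ is injective. Analogous theorems hold for Khovanov homology \cite{LZ}, for the Heegaard Floer homology of the branched double cover \cite{DLVW}, and for $\mathfrak{sl}(n)$ homology \cite{CGL}.

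Each of those proofs uses features of the theory at hand. Kang \cite{Kan} gave an axiomatic version: $F(\bar C)$ is a left inverse of $F(C)$ whenever $F$ is a multiplicative TQFT of oriented links in $S^3$ which is either associative or Khovanov-like. The argument is an induction on the number of intersections between the bands and the birth disks of $C$. Each step applies a ``weak neck-passing relation'', which is valid when one tensor factor carries the unit of the unknot algebra. The two additional hypotheses provide two separate ways of verifying that condition.

The proof below has no induction and no cases, and it never refers to the unknot algebra. As a result, both additional hypotheses disappear.

\begin{thm}\label{main}
If $F$ is any multiplicative TQFT of oriented links in $S^3$ and $C$ is a ribbon concordance of knots or links, then $F(\bar C)\circ F(C)=\id$. In particular, $F(C)$ is injective.
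\end{thm}

This contains Theorem 1 of \cite{Kan}. We record two consequences of the theorem and its proof. The second is the ``strong neck-passing relation'', which was obtained in \cite[\S4.1]{Kan} for nicely graded conic strong Khovanov--Floer theories.

\begin{cor}\label{summand}
If there is a ribbon concordance from $K_1$ to $K_2$, then $F(K_1)$ is isomorphic to a direct summand of $F(K_2)$ for every multiplicative TQFT $F$.
\end{cor}

\begin{cor}\label{strong}
Let $F$ be multiplicative, and let $U$ be a small unknot split from a link $L$. Carrying $U$ once along a meridian of $L$ induces the identity of $F(L\sqcup U)$.
\end{cor}

Here is the idea. Each band of $C$ gives a tube in $\bar C\circ C$, and a tube is the trace of a small travelling circle. Seen from that circle, it is the rest of the link that moves, and it moves in the complement of a small ball. In $S^3$ this complement is itself a ball, so multiplicativity applies directly. Hence $F$ cannot see the route taken by a tube, and we may replace all the bands by trivial ones at once.

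Several ingredients come from earlier work. The description of $\bar C\circ C$ by tubes is Zemke's \cite{Zem}. Tilting a tube to obtain a travelling circle, and exploiting isotopies through the point at infinity, are ideas of Kang \cite[\S\S3.1--3.2]{Kan}. For Khovanov homology, up to sign, Lemma \ref{route} below follows from the neck-cutting relation as used in \cite{LZ}, and Proposition \ref{neck} is a special case of a theorem of Gujral and Levine \cite[Theorem 1.2]{GL}. A closely related independence of arcs is deduced from the sweep-around move by Morrison, Walker and Wedrich \cite[Theorem 5.2]{MWW}. What we add is the direct proof of Proposition \ref{neck} by translation, and the observation that it replaces the induction and both hypotheses. The only result we quote is the standard movie of a ribbon concordance, stated in Section \ref{untangle}.

\section{Multiplicative link TQFTs}

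\subsection{Multiplicativity}

Links and cobordisms are oriented, and corners are rounded without comment. We write $S\sim S'$ when two cobordisms are isotopic in $S^3\times I$ relative to the boundary. A TQFT of links in $S^3$ is a functor $F$ from the category of links and $\sim$-classes of cobordisms to the category of vector spaces over a field.

\begin{defn}[{\cite[\S2.1]{Kan}}]
The TQFT $F$ is \emph{multiplicative} if, for disjoint open balls $V_1,V_2\subset S^3$ and links $L_i\subset V_i$, there are identifications
\[
F(L_1\sqcup L_2)\cong F(L_1)\otimes F(L_2)
\]
under which $F(S_1\sqcup S_2)=F(S_1)\otimes F(S_2)$ for all cobordisms $S_i\subset V_i\times I$.
\end{defn}

As in \cite{Kan}, an identification belongs to the split link and does not vary with the cobordism. No compatibility between different splittings is assumed. Since $\id\otimes\id=\id$, a multiplicative $F$ has the following property, which is all that we use:
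\begin{equation}\label{mult}
\text{if } S_i\subset V_i\times I \text{ and } S_i\sim L_i\times I \text{ for } i=1,2, \text{ then } F(S_1\sqcup S_2)=\id.
\end{equation}
Note that the two isotopies in \eqref{mult} are allowed to leave the balls.

\subsection{Traces of isotopies}

The \emph{trace} of a smooth path of links $L_t$ is the cobordism $\bigcup_t L_t\times\{t\}$. Concatenating paths composes their traces, and paths which are homotopic relative to their endpoints have isotopic traces. Therefore every trace $J$ is invertible, with inverse $\bar J$, and freely homotopic loops have conjugate traces.

\section{Proof of Theorem \ref{main}}

Throughout this section, $F$ is a multiplicative TQFT.

\subsection{A saddle and its reverse as a travelling circle}\label{tilt}

A \emph{band} on a link $L$ is an embedding $b\colon I\times I\to S^3$ with $b^{-1}(L)=\{0,1\}\times I$, such that surgery along $b$ respects the orientation of $L$. Its \emph{feet} are the arcs $b(\{0\}\times I)$ and $b(\{1\}\times I)$. We also write $b$ for its image.

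Let $T_b\colon L\to L$ be the saddle along $b$ followed by the reverse saddle. This surface is obtained from $L\times I$ by surgery along the three-dimensional $1$-handle $b\times[\frac13,\frac23]$: we delete the two end disks of the handle and insert the rest of its boundary.

For a small $\delta>0$, tilt the handle to
\[
H=\bigl\{(b(x,y),t) : |t-\tfrac{1+x}{3}|\le\delta\bigr\},
\]
by linear interpolation in the $t$-coordinate. At every stage the handle meets $L\times I$ exactly in its end disks, so the surgered surface changes by an isotopy. For $\frac13+2\delta\le t\le\frac23-2\delta$, the slice of $H$ at time $t$ is the disk
\[
b\bigl([3t-1-3\delta,\ 3t-1+3\delta]\times I\bigr)\subset S^3\setminus L .
\]
Cutting the surface at the two ends of this time interval gives
\begin{equation}\label{decomp}
T_b\sim M\circ P_b\circ N.
\end{equation}
Here $N$ splits a circle off $L$ near one foot, and $M$ merges a circle into $L$ near the other. The cobordism $P_b$ is the trace of an isotopy in which $L$ stays fixed while the circle, bounding the disk above, slides along the band. The cobordisms $N$ and $M$, and the initial and final disks, depend only on the restriction of $b$ to $x\le 9\delta$ and $x\ge 1-9\delta$.

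\subsection{The neck-passing relation}

\begin{prop}\label{neck}
Let $L$ be a link and let $e_t\colon D^2\to S^3\setminus L$, $t\in I$, be a smooth loop of embeddings. If $Q$ is the trace of the circles $e_t(\partial D^2)$, then
\[
F\bigl((L\times I)\cup Q\bigr)=\id.
\]
\end{prop}

\begin{proof}
Give $S^3$ the round metric. Put $\gamma(t)=e_t(0)$ and $p=\gamma(0)=\gamma(1)$, and choose a small $\varepsilon>0$ such that $\gamma$ stays at distance more than $3\varepsilon$ from $L$. Shrink the disks towards their centers, and straighten them in normal coordinates. This deforms our loop, inside $S^3\setminus L$, to a loop of geodesic disks of radius $\varepsilon$ centered at $\gamma(t)$. The deformation only conjugates the map in question, so we may assume that the disks have this form.

An oriented geodesic disk of radius $\varepsilon$ is determined by its center and its unit normal. The space of all such disks in $S^3$ is thus $S^3\times S^2$, which is simply connected. Hence, forgetting $L$, we have $Q\sim U\times I$, where $U=e_0(\partial D^2)$.

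Now regard $S^3$ as the group of unit quaternions, and define
\[
G\colon S^3\times I\to S^3\times I,\qquad G(z,t)=\bigl(p\,\gamma(t)^{-1}z,\ t\bigr).
\]
Contracting the based loop $\gamma$ in $S^3$ gives an isotopy from $G$ to the identity, relative to the boundary. So $G(\Sigma)\sim\Sigma$ for every cobordism $\Sigma$. On the level $t$, the map $G$ is an isometry taking $\gamma(t)$ to $p$. Therefore $G(L\times I)\subset V_1\times I$ and $G(Q)\subset V_2\times I$, where
\[
V_1=\{z: d(z,p)>3\varepsilon\},\qquad V_2=\{z: d(z,p)<2\varepsilon\}
\]
are disjoint open balls. Since $G(L\times I)\sim L\times I$ and $G(Q)\sim U\times I$, property \eqref{mult} gives
\[
F\bigl((L\times I)\cup Q\bigr)=F\bigl(G(L\times I)\sqcup G(Q)\bigr)=\id.\qedhere
\]
\end{proof}

\begin{lem}\label{route}
If two bands $b,b'$ on $L$ agree near their feet, then $F(T_b)=F(T_{b'})$.
\end{lem}

\begin{proof}
For small $\delta$, the decompositions \eqref{decomp} of $T_b$ and $T_{b'}$ have the same $M$ and $N$. In $\overline{P_{b'}}\circ P_b$, a disk travels out along $b$ and back along $b'$, so it describes a loop in $S^3\setminus L$. Proposition \ref{neck} gives $F(P_{b'})^{-1}\circ F(P_b)=\id$, and the lemma follows.
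\end{proof}

\subsection{Untangling a ribbon concordance}\label{untangle}

Let $C$ be a ribbon concordance starting at a knot or link $K$. We use the standard movie of $C$, obtained by moving the births below the saddles and sliding bands (see \cite[\S3]{Zem}, and \cite{LZ} for its use with links). It states that $C\sim J\circ S\circ B$, where
\begin{itemize}
\item $B$ is the birth of the boundaries of disjoint disks $D_1,\dots,D_n\subset S^3\setminus K$;
\item $S$ consists of the saddles along disjoint bands $b_1,\dots,b_n$ on $L=K\cup\partial D_1\cup\dots\cup\partial D_n$, where $b_i$ joins $K$ to $\partial D_i$;
\item $J$ is the trace of an isotopy.
\end{itemize}
The bands may pass through the disks. After turning each $b_i$ about $\partial D_i$ near its foot, we may assume that it leaves $D_i$ in the outward direction.

The surface $\bar S\circ S$ is $L\times I$ surgered along the handles $b_i\times[\frac13,\frac23]$. Because the bands are disjoint, these handles can be moved to disjoint time intervals. Cancelling $J$ against $\bar J$, we get
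\begin{equation}\label{double}
\bar C\circ C\sim\bar B\circ\bar S\circ S\circ B\sim\bar B\circ T_{b_n}\circ\dots\circ T_{b_1}\circ B.
\end{equation}

Choose disjoint bands $b_1',\dots,b_n'$ such that $b_i'$ agrees with $b_i$ near its feet and meets $K\cup D_1\cup\dots\cup D_n$ only in its feet. To construct them, keep a short stub at each end of each $b_i$. The complement of $K$, the disks and the stubs is connected, so the pairs of stubs can be joined by disjoint arcs in it. Thicken these arcs to bands, adding a half twist where needed to match the stubs.

Let $S'$ consist of the saddles along the $b_i'$, and put $C'=S'\circ B$. Formula \eqref{double} also holds for $C'$ and the bands $b_i'$, so Lemma \ref{route} gives
\[
F(\bar C\circ C)=F(\overline{C'}\circ C').
\]

The sets $E_i=D_i\cup b_i'$ are disjoint embedded disks, each meeting $K$ in a single boundary arc. In $\overline{C'}\circ C'$ we can therefore perform all the births and saddles at time $\frac13$, and their reverses at time $\frac23$. The resulting surface is $K\times I$ with each disk $(E_i\cap K)\times[\frac13,\frac23]$ replaced by the rest of the boundary of the $3$-ball $E_i\times[\frac13,\frac23]$. Pushing across these disjoint balls shows that $\overline{C'}\circ C'\sim K\times I$. Hence
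\[
F(\bar C)\circ F(C)=F(K\times I)=\id,
\]
which proves Theorem \ref{main}.\qed

\subsection{Proofs of Corollaries \ref{summand} and \ref{strong}}

\begin{proof}[Proof of Corollary \ref{summand}]
By Theorem \ref{main}, $F(C)$ is injective and $F(K_2)=\operatorname{im}F(C)\oplus\ker F(\bar C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strong}]
Apply Proposition \ref{neck} to a small disk bounded by $U$ and travelling with it.
\end{proof}

\begin{rem}
Property \eqref{mult} does not mention vector spaces or tensor products. The proof therefore gives $F(\bar C)\circ F(C)=\id$ for any functor on the link cobordism category of $S^3$ which satisfies \eqref{mult}, whatever its target category.
\end{rem}

\end{document}
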